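\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\ind}[1]{\mathds{1}_{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Haus}{\mathcal{H}^{N-1}}

\title[Optimal sets for weighted anisotropic Robin problems]{Location of the optimal set for weighted anisotropic problems with Robin conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

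\begin{abstract}
We minimize the principal eigenvalue of the anisotropic $p$-Laplacian with respect to a sign-changing weight, under Robin conditions. In dimension one we solve the problem for every $p>1$, every anisotropy and every Robin coefficient: the optimal interval stays at an endpoint up to an explicit threshold and then, if the diffusion is anisotropic, slides continuously to its Dirichlet position. In dimension $N\ge2$ we also let the domain vary and prove a sharp Faber--Krahn inequality for every positive Robin coefficient; two concentric Wulff shapes are optimal exactly from a critical value on. Finally, for the Laplacian with Neumann conditions, we show that the optimal set touches the boundary in every Lipschitz domain and for every admissible volume.
\end{abstract}
\maketitle

\noindent{\footnotesize\textbf{AMS-Subject Classification}. 49Q10, 49R05, 35P30, 35J92.}\\
{\footnotesize\textbf{Keywords}. Indefinite weight, survival threshold, Wulff shape, Faber--Krahn inequality.}

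\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded Lipschitz domain with outer normal $n$, let $p>1$ and $p'=p/(p-1)$. We consider positive solutions of the eigenvalue problem
\begin{equation}\label{eq:main}
\begin{cases}
-\operatorname{div}\big(H^{p-1}(\nabla u)H_\xi(\nabla u)\big)=\lambda m(x)u^{p-1}&\text{in }\Omega,\\
H^{p-1}(\nabla u)H_\xi(\nabla u)\cdot n+Ku^{p-1}=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The function $H\in C^2(\R^N\setminus\{0\})$ is positive away from the origin and positively $1$-homogeneous, and $\{H<1\}$ is uniformly convex. It need not be even. The boundary coefficient is either $K=k$ or $K=kH(-n)$, where $k\in[0,\infty]$. The two choices agree in the Neumann case $k=0$, in the Dirichlet case $k=\infty$, and for all $k$ when $H(\xi)=|\xi|$. The weight ranges over
\[
\M=\Big\{m\in L^\infty(\Omega):\ -\beta\le m\le1,\ |\{m>0\}|>0,\ \int_\Omega m\le-m_0|\Omega|\Big\},
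\]
where $\beta>0$ and $m_0\in(-1,\beta)$, with $m_0>0$ if $k=0$. We write $\lambda^+(m)$ for the positive eigenvalue with a positive eigenfunction, and we study
\[
\Lambda^+=\Lambda^+(\Omega)=\min_{m\in\M}\lambda^+(m).
\]

In the logistic model of population dynamics, $\lambda^+(m)$ is the threshold for survival in a habitat with resources $m$, so a minimizer is a best arrangement of the resources \cite{CC89,CC91}. The minimum is attained by a weight $\ind D-\beta\ind{\Omega\setminus D}$, where the \emph{optimal set} $D$ is a super-level set of the eigenfunction and
\[
|D|=\delta|\Omega|,\qquad\delta:=\frac{\beta-m_0}{1+\beta}\in(0,1).
\]
The question is where $D$ lies.

For the Laplacian on an interval the answer is known \cite{CC91,LY,HKL,LLNP}: $D$ jumps from an endpoint to the centre when $k$ crosses a threshold. Unequal coefficients at the two endpoints are considered in \cite{SSZ}, and the Neumann $p$-Laplacian in \cite{DGT}. Problem \eqref{eq:main} with $K=k$ was introduced by Pellacci, Pisante and Schiera \cite{PPS}. When $N=1$ one has
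\begin{equation}\label{eq:H1}
H(\xi)=a\xi^++b\xi^-,\qquad a,b>0,
\end{equation}
and \cite[Theorem 1.2]{PPS} locates $D$ for $k=0$ and $k=\infty$, leaving the Robin case open. Our first result settles it. By reflection we may assume $a\ge b$. Put $\theta=(a/b)^{1/(p-1)}$ and
\[
F(s)=\int_0^s\frac{\tau^{p-2}}{\tau^p+1}\,d\tau,\qquad G(s)=\int_s^{\theta s}\frac{\tau^{p-2}}{\tau^p-\beta}\,d\tau\quad(s>\beta^{1/p}).
\]
If $a>b$, the substitution $\tau\mapsto s\tau$ shows that $G$ decreases strictly from $+\infty$ to $0$. Hence there is exactly one $\bar s>\beta^{1/p}$ with
\[
\delta\,b\,G(\bar s)=(1-\delta)(a+b)F(\bar s).
\]
If $a=b$ we put $\bar s=\beta^{1/p}$. In both cases we define
\begin{equation}\label{eq:kbar}
\bar k=a\Big(\frac{(a+b)\,\bar s\,F(\bar s)}{\delta}\Big)^{p-1}.
\end{equation}

\begin{theorem}\label{thm:1d}
Let $\Omega=(0,1)$, $K=k\in[0,\infty)$, and let $H$ be given by \eqref{eq:H1}. Every optimal weight has the form $\ind D-\beta\ind{\Omega\setminus D}$ with $D=(d,d+\delta)$.
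\begin{enumerate}
\item If $a>b$, the optimal weight is unique. One has $d=0$ for $k\le\bar k$, while for $k\ge\bar k$
\begin{equation}\label{eq:d}
d=\frac a{a+b}\Big(1-\delta-\frac b\alpha\,G(s)\Big),\qquad\alpha=\Big(\frac{\Lambda^+}{p-1}\Big)^{1/p},\quad s=\frac1\alpha\Big(\frac ka\Big)^{\frac1{p-1}}.
\end{equation}
The map $k\mapsto d$ is continuous, strictly increasing on $[\bar k,\infty)$, and tends to the Dirichlet value $a(1-\delta)/(a+b)$ as $k\to\infty$.
\item If $a=b$, the optimal positions are $d\in\{0,1-\delta\}$ for $k<\bar k$, all $d\in[0,1-\delta]$ for $k=\bar k$, and $d=(1-\delta)/2$ for $k>\bar k$.
\end{enumerate}
In all cases $\Lambda^+$ is the only $\lambda>0$ for which the solution of the scalar problem \eqref{eq:cauchy} below satisfies $w(1)=2k$.
\end{theorem}

So any amount of anisotropy replaces the jump by a continuous motion. For $p=2$ and $a=b=1$, \eqref{eq:kbar} gives $\bar k=2\delta^{-1}\sqrt\beta\arctan\sqrt\beta$, which is the threshold of \cite{HKL,LLNP}.

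Much less is known for $N\ge2$, even for the Laplacian in a ball. Lamboley, Laurain, Nadin and Privat \cite{LLNP} proved that the concentric ball is the best \emph{radial} set when $k$ is large, and that it is not optimal when $k=0$ and $N\le4$. They asked whether it is optimal for some finite $k$, and expected that it is not for small $k>0$. We answer both questions, for all $N$, $p$ and $H$. Let
\[
W=\{x\in\R^N:\ x\cdot\nu<H(-\nu)\ \text{for all }\nu\ne0\},\qquad W_\rho=\rho W,
\]
be the Wulff shapes of $H$. Fix $R>0$ and put $r=\delta^{1/N}R$. For the Euclidean $p$-Laplacian with Robin coefficient $k$, let $\Gamma_R(k)$ be the principal eigenvalue in the ball $B_R$ with weight $\ind{B_r}-\beta\ind{B_R\setminus B_r}$, and $\Gamma_r(k)$ the one in $B_r$ with weight $1$.

\begin{theorem}\label{thm:FK}
Let $N\ge2$, $K=kH(-n)$ and $|\Omega|=|W_R|$. The equation $\Gamma_R(k)=\Gamma_r(k)$ has exactly one solution $k^*\in(0,\infty)$, and the following hold.
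\begin{enumerate}
\item If $k^*\le k\le\infty$, then $\Lambda^+(\Omega)\ge\Gamma_R(k)$. Equality holds if and only if $\Omega=x_0+W_R$ for some $x_0$, and then the optimal weight is unique, with $D=x_0+W_r$.
\item If $0<k<k^*$, then $\Lambda^+(\Omega)>\Gamma_r(k)$. Moreover $\Gamma_r(k)<\Gamma_R(k)$, and $\Gamma_r(k)$ is the infimum of $\Lambda^+$ over all Lipschitz domains of measure $|W_R|$.
\item If $\Omega=W_R$ and $k\in[0,\infty)$ satisfies
\begin{equation}\label{eq:unstable}
(p-1)k^{p'}<\beta\,\Gamma_R(k)+\frac{N-1}R\,k,
\end{equation}
then $W_r$ is not optimal. This is the case whenever $k\le\big(\frac{N-1}{(p-1)R}\big)^{p-1}$.
\end{enumerate}
\end{theorem}

For $m\equiv1$ and even $H$, the Faber--Krahn inequality with Robin conditions is due to Bossel \cite{Bos} and Daners \cite{Dan}, and in the nonlinear and anisotropic settings to \cite{BD,DPG}; see \cite{DTT} for positive densities. An alternative similar to that between (1) and (2) was found for a thermal insulation problem in \cite{BNNT}.

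Let $\Lambda^-$ be the analogue of $\Lambda^+$ for negative eigenfunctions, that is, the value of $\Lambda^+$ for $\xi\mapsto H(-\xi)$. By \cite[Theorem 1.3]{PPS}, $\Lambda^+=\Lambda^-$ if $\Omega$ has a centre of symmetry. Theorem \ref{thm:FK} gives a converse.

\begin{corollary}\label{cor:pm}
Let $N\ge2$, $k=\infty$, and let $\Omega$ be convex, with $C^2$ boundary of positive curvature. Then $\Lambda^+=\Lambda^-$ for every admissible $H$ if and only if $\Omega$ has a centre of symmetry.
\end{corollary}

It remains to ask whether, for small $k$, the optimal set reaches the boundary of a general domain as it does in an interval. For the Neumann Laplacian this is known in orthotopes \cite{LLNP} and, in smooth domains, when $|D|$ is small \cite{MPV,FMPV}. The case of arbitrary $|D|$ is pointed out as open in \cite{MPV}. For $\omega>0$ set
\[
\kappa(\omega)=\inf_{\psi\in H^1(\R^N)}\frac{\int_{\R^N\setminus\Omega}(|\nabla\psi|^2+\omega\psi^2)}{\int_{\partial\Omega}\psi^2},
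\]
which is positive by the trace inequality.

\begin{theorem}\label{thm:contact}
Let $N\ge2$, $p=2$, $H(\xi)=|\xi|$ and $0\le k<\kappa(\beta\Lambda^+)$. Then every optimal set $D=\{\vfi>t\}$ satisfies $\partial D\cap\partial\Omega\neq\emptyset$. If $\partial\Omega$ is of class $C^{1,1}$, then $\Haus(\partial D\cap\partial\Omega)>0$.

The condition on $k$ holds for $k=0$, for all small $k$ if $m_0>0$, and whenever $k^2<\beta\Lambda^+$ if $\Omega$ is convex.
\end{theorem}

In an interval, $k^2<\beta\Lambda^+$ is equivalent to $k<\bar k$. The proof computes the Laplacian of the energy with respect to translations of $D$. Baker, Loss and Stolz \cite{BLS} used this idea for a potential moving in a rectangle or a strictly convex domain. Here convexity is replaced by a comparison with the resolvent on $\R^N$.

Two questions are not decided here. The value $k^*$ is sharp when the domain varies, but in the fixed domain $W_R$ we do not identify $D$ for $k<k^*$. Also, we prove Theorem \ref{thm:contact} only for the Laplacian.

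In Section \ref{sec:eig} we fix the variational setting and state a lower bound for $\Lambda^+$, together with its equality cases. Section \ref{sec:proofs} contains the proofs of the results above. The lower bound is proved in Section \ref{sec:level}.

\section{The principal eigenvalue $\lambda^+(m)$}\label{sec:eig}

For $u\in W^{1,p}(\Omega)$, $u\ge0$, let
\[
\E(u)=\int_\Omega H^p(\nabla u)+\int_{\partial\Omega}Ku^p.
\]
If $k=\infty$ we take $u\in W^{1,p}_0(\Omega)$ and omit the boundary term. Then
\[
\lambda^+(m)=\inf\Big\{\frac{\E(u)}{\int_\Omega mu^p}:\ u\ge0,\ \int_\Omega mu^p>0\Big\}.
\]
We use the following facts from \cite[Proposition 3.1 and Theorem 1.1]{PPS}. The infimum is positive and is attained by a function $\vfi$, unique up to a factor, which is positive and $C^1$ in $\Omega$. The value $\Lambda^+$ is attained in $\M$. These facts are stated there for $K=k$. The proofs (direct method, interior regularity, Harnack inequality, convexity) are the same for $K=kH(-n)$, since $H(-n)$ lies between two positive constants.

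The set $W$ is convex, with support function $\nu\mapsto H(-\nu)$. Its gauge $\gamma$, for which $W_\rho=\{\gamma<\rho\}$, is $C^1$ off the origin and satisfies
\begin{equation}\label{eq:gauge}
x\cdot\nu\le\gamma(x)H(-\nu),\qquad H(-\nabla\gamma)=1.
\end{equation}
For a set $E\subset\Omega$ of finite perimeter, with outer normal $\nu_E$, we put
\[
P(E)=\int_{\partial^*E\cap\Omega}H(-\nu_E),\qquad P_\partial(E)=\int_{\partial^*E\cap\partial\Omega}H(-\nu_E),\qquad B(E)=\int_{\partial^*E\cap\partial\Omega}K,
\]
with the convention $\infty\cdot0=0$. Sets are identified up to null sets. The Wulff inequality \cite{FM} states that
\begin{equation}\label{eq:wulff}
P(E)+P_\partial(E)\ge N|W|\rho^{N-1}\qquad\text{if }|E|=|W_\rho|>0,
\end{equation}
with equality if and only if $E$ is a translate of $W_\rho$.

Let $L=|\Omega|$, and let $m^*=1$ on $(0,\delta L)$ and $m^*=-\beta$ on $(\delta L,L)$.

\begin{definition}
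A \emph{calibration} at level $\lambda>0$ is a continuous function $y:[0,L]\to[0,\infty)$ such that $w(v):=\int_0^v\big(\lambda m^*+(p-1)y^{p'}\big)$ satisfies
\begin{equation}\label{eq:calib}
w(|E|)\le y(|E|)\,P(E)+B(E)
\end{equation}
for every $E\subset\Omega$ of finite perimeter. If $k=\infty$, $y$ is defined on $[0,L)$ only, and \eqref{eq:calib} is required for $|E|<L$.
\end{definition}

The next statement is a version of the level set method of \cite{Bos,Dan,BD}, adapted to sign-changing weights and to level sets that may prefer to lean on $\partial\Omega$.

\begin{proposition}\label{prop:calib}
If a calibration $y$ at level $\lambda$ exists, then $\Lambda^+\ge\lambda$. Suppose that $\Lambda^+=\lambda$. Let $m$ be an optimal weight, $\vfi$ its eigenfunction and $U_t=\{\vfi>t\}$. Then:
\begin{enumerate}
\item[(i)] for a.e.\ $t\in(0,\sup\vfi)$, equality holds in \eqref{eq:calib} with $E=U_t$.
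\end{enumerate}
If in addition $y>0$ in $(0,L)$, then:
\begin{enumerate}
\item[(ii)] $t\mapsto|U_t|$ is a homeomorphism of $(\inf\vfi,\sup\vfi)$ onto $(0,L)$, and $m=\ind D-\beta\ind{\Omega\setminus D}$, where $D$ is the set $U_t$ of measure $\delta L$;
\item[(iii)] if $v_0\in(0,L]$ and, for a.e.\ $t$ with $0<|U_t|<v_0$, the set $U_t$ is a translate of a Wulff shape and $P_\partial(U_t)=0$, then there is $x_0$ such that every $U_t$ with $0<|U_t|<v_0$ has the form $x_0+W_\rho$.
\end{enumerate}
\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The one-dimensional problem}

Here $L=1$ and $W=(-a,b)$. For $y\ge0$, the cost $yP(E)+B(E)$ of an interval $E\ne(0,1)$ is $(a+b)y$ if both endpoints are interior, $k+by$ if $E=(0,v)$, and $k+ay$ if $E=(1-v,1)$. Since $a\ge b$, the least of these is
\[
I(y)=\min\{(a+b)y,\ k+by\}.
\]
The inverse of $I$, extended by zero to $w<0$, is $Y(w)=\max\{0,\frac w{a+b},\frac{w-k}b\}$. The two branches meet at
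\[
w_c=\frac{(a+b)k}a\le2k.
\]
We consider the Cauchy problem
\begin{equation}\label{eq:cauchy}
w'=\lambda m^*+(p-1)Y(w)^{p'}\quad\text{in }(0,1),\qquad w(0)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
\textit{First step: a solution with $w(1)=2k$.}
Let $S$ be the set of $\lambda>0$ for which the solution $w_\lambda$ exists on $[0,1]$ and $w_\lambda(1)<2k$. This set is open. It contains all small $\lambda$, because $w_\lambda(1)=-\lambda m_0+O(\lambda^{p'})$ and $m_0>0$ if $k=0$. It is bounded, because $w_\lambda$ blows up in $(0,\delta)$ when $\lambda$ is large. Since $w_\lambda'\ge-\lambda\beta$, we have $-\lambda\beta\le w_\lambda\le2k+\lambda\beta$ for $\lambda\in S$. Hence for $\lambda=\sup S$ the solution exists on $[0,1]$ and $w_\lambda(1)=2k$.

From now on, $\lambda>0$ is any value with this property, $w=w_\lambda$ and $y=Y(w)$. The function $w$ is strictly increasing on $[0,\delta]$. On $[\delta,1]$ the equation is autonomous, so $w$ is strictly monotone or constant there. Therefore $w>0$ and $y>0$ in $(0,1)$. As $w(1)=2k\ge w_c$, one of the following occurs.
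\begin{enumerate}
\item[(A)] There is $v_0\in[0,1]$ with $w(v_0)=w_c$, $w<w_c$ in $(0,v_0)$ and $w>w_c$ in $(v_0,1)$.
\item[(B)] $a=b$ and $w\equiv w_c=2k$ on $[\delta,1]$. In this case we let $v_0$ be any point of $[\delta,1]$.
\end{enumerate}

\textit{Second step: $\Lambda^+=\lambda$.}
A set of finite perimeter with $0<|E|<1$ is a finite union of separated intervals, each of which costs at least $I(y(|E|))=w(|E|)>0$. For $E=(0,1)$ the cost is $2k=w(1)$. So $y$ is a calibration, and $\Lambda^+\ge\lambda$.

For the opposite inequality, consider the increasing family of intervals
\[
E_v=\frac a{a+b}(v_0-v)^++(0,v),\qquad0<v<1.
\]
Let $A=a+b$ on $(0,v_0)$ and $A=b$ on $(v_0,1)$, and define $g$ by $g'=-g\,y^{1/(p-1)}/A$, $g(0)=1$. Let $u$ be the Lipschitz function with $\{u>g(v)\}=E_v$. For $v<v_0$ the endpoints of $E_v$ move with speeds $a/(a+b)$ and $b/(a+b)$; for $v>v_0$ only the right one moves, with speed $1$. Hence $H(u')=A|g'(v)|$ where $u=g(v)$. Also $u(0)=g(v_0)$ and $u(1)=g(1)$, so
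\[
\E(u)=\int_0^1g^py^{p'}+kg(v_0)^p+kg(1)^p.
\]
We have $Ay=w$ on $(0,v_0)$ and $Ay=w-k$ on $(v_0,1)$. On both intervals \eqref{eq:cauchy} gives $(g^pAy)'=g^p(\lambda m^*-y^{p'})$. Integrating,
\[
\int_0^1g^p(\lambda m^*-y^{p'})=kg(v_0)^p+kg(1)^p.
\]
Thus $\E(u)=\lambda\int_0^1m^*g^p=\lambda\int_0^1(\ind{E_\delta}-\beta\ind{\Omega\setminus E_\delta})u^p$. It follows that $\Lambda^+=\lambda$ and that $E_\delta$ is optimal. In particular $\lambda$ is unique.

\textit{Third step: all the optimal sets.}
Let $m$ be optimal. By Proposition \ref{prop:calib}(i)--(ii), $m=\ind D-\beta\ind{\Omega\setminus D}$, and for a.e.\ $t\in(\inf\vfi,\sup\vfi)$ the set $U_t$ is a single interval of least cost. Since $U_t=\bigcup_{t'>t}U_{t'}$, all the $U_t$, and so $D$, are intervals. In case (B), letting $v_0$ vary in $[\delta,1]$ and reflecting, we see that every interval of length $\delta$ is optimal.

Consider case (A) and write $v=|U_t|$. For $v>v_0$ an interval of least cost is $(0,v)$, or also $(1-v,1)$ if $a=b$. As the sets $U_t$ are nested, they all lie at the same endpoint. Up to a reflection if $a=b$, we get $U_t=(0,v)$ for $v\ge v_0$. For $v<v_0$ an interval of least cost has interior endpoints, so (iii) gives $U_t=x_0+\frac v{a+b}(-a,b)$. These intervals exhaust $(0,v_0)$, whence $x_0=av_0/(a+b)$. We conclude that, up to a reflection if $a=b$,
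\begin{equation}\label{eq:dv0}
D=E_\delta,\qquad d=\frac a{a+b}(v_0-\delta)^+.
\end{equation}

\textit{Fourth step: dependence on $k$.}
If $k=0$, then $v_0=0$ and $d=0$. Let $k>0$, define $\alpha$ and $s$ as in \eqref{eq:d}, and write $y=(\alpha\tau)^{p-1}$. Then \eqref{eq:cauchy} becomes
\begin{equation}\label{eq:tau}
A\,\tau^{p-2}\tau'=\alpha(m^*+\tau^p),\qquad\tau(0)=0,\quad\tau(v_0)=s,\quad\tau(1)=\theta s.
\end{equation}
From the Rayleigh quotient, $\Lambda^+$ is nondecreasing in $k$ and $\Lambda^+/k$ is nonincreasing. Hence $\alpha$ is continuous and nondecreasing, while $s^p=(p-1)(k/a)^{p'}/\Lambda^+$ is continuous, strictly increasing and unbounded.

Let $\bar\alpha=(a+b)F(\bar s)/\delta$. By the definition of $\bar s$ and $\bar k$, separation of variables gives a solution of \eqref{eq:tau} with $k=\bar k$, $\alpha=\bar\alpha$, $s=\bar s$ and $v_0=\delta$. (If $a=b$, this solution is constant on $[\delta,1]$.) By the uniqueness of $\lambda$, we get $\alpha(\bar k)=\bar\alpha$ and $s(\bar k)=\bar s$.

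Suppose $a=b$. Then $\tau(1)=s$, and $\tau'(1)$ has the sign of $s^p-\beta$, which is that of $k-\bar k$. For $k<\bar k$, $\tau$ decreases on $[\delta,1]$, so $v_0<\delta$. For $k=\bar k$ we are in case (B). For $k>\bar k$, $\tau$ increases on $[0,1]$, so $v_0=1$. This proves (2).

Suppose $a>b$. If $v_0\ge\delta$, then $\tau$ increases from $s$ to $\theta s$ on $[v_0,1]$, where $m^*=-\beta$. So
\begin{equation}\label{eq:v0}
s>\beta^{1/p}\qquad\text{and}\qquad\alpha(1-v_0)=b\,G(s).
\end{equation}
If $k<\bar k$, \eqref{eq:v0} would give $\alpha(1-v_0)>bG(\bar s)=\bar\alpha(1-\delta)\ge\alpha(1-\delta)$, contradicting $v_0\ge\delta$. Hence $v_0<\delta$ and $d=0$. If $k>\bar k$, then $b\tau^{p-2}\tau'\ge\alpha(\tau^p-\beta)>0$ in $(v_0,1)$, so that
\[
\alpha(1-v_0)\le bG(s)<\bar\alpha(1-\delta)\le\alpha(1-\delta).
\]
Hence $v_0>\delta$, and \eqref{eq:d} follows from \eqref{eq:dv0} and \eqref{eq:v0}. Finally, on $[\bar k,\infty)$ the function $k\mapsto bG(s)/\alpha$ is continuous and decreases strictly from $1-\delta$ to $0$. This proves (1).
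\end{proof}

\begin{remark}
For $a>b$ and $k\ge\bar k$, put $\sigma=\tau(\delta)$. Then \eqref{eq:tau} reduces to the two equations
\[
\alpha\delta=(a+b)F(\sigma),\qquad\alpha(1-\delta)=(a+b)\int_\sigma^s\frac{\tau^{p-2}}{\tau^p-\beta}\,d\tau+bG(s).
\]
For $p=2$ all these integrals are elementary.
\end{remark}

\subsection{Wulff shapes}

Let $N\ge2$ and $K=kH(-n)$. Put $\widetilde m(\rho)=1$ for $\rho<r$ and $\widetilde m(\rho)=-\beta$ for $\rho>r$. By uniqueness, the Euclidean eigenfunction associated with $\lambda=\Gamma_R(k)$ is radial. Its profile $\Phi$ is positive on $[0,R)$, and also at $R$ if $k<\infty$, and it satisfies
\[
-\rho^{N-1}|\Phi'|^{p-2}\Phi'=\lambda\int_0^\rho\widetilde m\,\Phi^{p-1}\sigma^{N-1}d\sigma.
\]
The right-hand side increases on $(0,r)$, decreases on $(r,R)$ and is nonnegative at $R$. So $\Phi'<0$ in $(0,R)$, and $z=(-\Phi'/\Phi)^{p-1}$ solves
\begin{equation}\label{eq:ric}
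z(\rho)=\rho^{1-N}\int_0^\rho\big(\lambda\widetilde m+(p-1)(z^+)^{p'}\big)\sigma^{N-1}d\sigma.
\end{equation}
In differential form, $z'+\frac{N-1}\rho z=\lambda\widetilde m+(p-1)(z^+)^{p'}$.

Equation \eqref{eq:ric} is a Volterra equation with bounded nonnegative kernel and nondecreasing, locally Lipschitz nonlinearity. For every $\lambda>0$ it has a unique maximal continuous solution $z_\lambda$, which depends continuously on $\lambda$ and is positive for $0<\rho\le r$. The Robin conditions read
\[
z_{\Gamma_R(k)}(R)=k,\qquad z_{\Gamma_r(k)}(r)=k\qquad(k<\infty).
\]
We shall use two properties of $z_\lambda$.
\begin{enumerate}
\item[(a)] \emph{If $\lambda<\lambda'$, then $z_\lambda$ exists wherever $z_{\lambda'}$ does, and $z_\lambda/\lambda<z_{\lambda'}/\lambda'$ for $\rho>0$.} Indeed, $\zeta=z_\lambda/\lambda$ solves \eqref{eq:ric} with the bracket replaced by $\widetilde m+(p-1)\lambda^{p'-1}(\zeta^+)^{p'}$. This is nondecreasing in $\lambda$, strictly so for $\rho<r$, and bounded below.
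\item[(b)] \emph{If $0<k<\infty$, $z_\lambda(r)\le k$ and $z_\lambda(R)\le k$, then $z_\lambda<k$ on $[0,R)\setminus\{r\}$.} Indeed, at a critical point $\rho\ne r$ where $z_\lambda>0$, differentiating the equation gives $z_\lambda''=(N-1)z_\lambda/\rho^2>0$. So there is no positive local maximum in $(0,r)\cup(r,R)$.
\end{enumerate}

By \eqref{eq:gauge}, the function $u=\Phi(\gamma(x))$ satisfies $H(\nabla u)=|\Phi'(\gamma)|$. We also have $\int_{W_R}f(\gamma)=N|W|\int_0^Rf\rho^{N-1}d\rho$ and $\int_{\partial W_R}H(-n)=N|W|R^{N-1}$. Hence the Rayleigh quotient of $u$ on $W_R$, with weight $\widetilde m(\gamma)$, equals $\Gamma_R(k)$. In the same way $\Gamma_r(k)$ is the quotient of a function of $\gamma$ on $W_r$, with weight $1$.

\begin{proof}[Proof of Theorem \ref{thm:FK}]
\textit{First step: the threshold.}
For $0<k<\infty$ let $\lambda=\Gamma_R(k)$, $z=z_\lambda$ and $q(k)=z(R)/z(r)=k/z(r)$. By (a), $\Gamma_R(k)-\Gamma_r(k)$ has the sign of $1-q(k)$. The function $\Gamma_R$ is concave and nondecreasing, and it is injective because $k=z_\lambda(R)$. So it is continuous and strictly increasing. On $(r,R)$, the positive function $Z=z/z(r)$ solves
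\[
Z'=(p-1)z(r)^{p'-1}Z^{p'}-\beta\frac\lambda{z(r)}-\frac{N-1}\rho Z,\qquad Z(r)=1.
\]
By (a), $z(r)$ is strictly increasing in $\lambda$ and $\lambda/z(r)$ is strictly decreasing. By comparison, $q(k)=Z(R)$ is strictly increasing in $k$. It is also continuous.

Since $z(r)\le z_{\Gamma_R(\infty)}(r)<\infty$, we have $q(k)\to\infty$ as $k\to\infty$. If $q(k)\ge1$, then (b) gives $z\le z(R)$, and so
\[
0\le z'(R)=(p-1)k^{p'}-\beta\lambda-\frac{N-1}Rk.
\]
This is false for small $k$. Thus $q(k^*)=1$ for exactly one $k^*$. Moreover $\Gamma_r<\Gamma_R$ on $(0,k^*)$ and $\Gamma_R<\Gamma_r$ on $(k^*,\infty)$.

\textit{Second step: the lower bounds.}
Let $\lambda=\Gamma_R(k)$ if $k\ge k^*$, and $\lambda=\Gamma_r(k)$ if $0<k<k^*$. By (a) and (b), $z_\lambda<k$ on $[0,R)\setminus\{r\}$. If $k<k^*$, then also $z_\lambda(R)<k$. For $v=|W_\rho|$ put $y(v)=z_\lambda^+(\rho)$. By \eqref{eq:ric}, the associated function is $w(v)=N|W|\rho^{N-1}z_\lambda(\rho)$. If $|E|=v$, then \eqref{eq:wulff} gives
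\begin{equation}\label{eq:chain}
yP(E)+B(E)=y\big(P(E)+P_\partial(E)\big)+(k-y)P_\partial(E)\ge w+(k-y)P_\partial(E)\ge w,
\end{equation}
where $y$ and $w$ are evaluated at $v$. So $y$ is a calibration and $\Lambda^+(\Omega)\ge\lambda$.

\textit{Third step: equality for $k\ge k^*$.}
If $\Omega=x_0+W_R$, the function $\Phi(\gamma(x-x_0))$ shows that equality holds. Conversely, assume equality and let $m$ be optimal. We have $0<y<k$ on $(0,L)$, except possibly at $v=\delta L$. By Proposition \ref{prop:calib}(i)--(ii) and \eqref{eq:chain}, for a.e.\ $t\in(\inf\vfi,\sup\vfi)$ we have $P_\partial(U_t)=0$ and equality in \eqref{eq:wulff}. By (iii) with $v_0=L$, the sets $U_t$ have the form $x_0+W_\rho$ with a common $x_0$. They exhaust $\Omega$, so $\Omega=x_0+W_R$ and $D=x_0+W_r$. This proves (1).

\textit{Fourth step: the case $0<k<k^*$.}
Suppose $\Lambda^+(\Omega)=\Gamma_r(k)$. Since $|U_t|\to L$ as $t\to0$ and $y(L)<k$, Proposition \ref{prop:calib}(i) and \eqref{eq:chain} give $P_\partial(U_t)=0$ for a.e.\ small $t$. So $\vfi$ has zero trace. Then (1) with $k=\infty$ yields $\Gamma_r(k)\ge\Gamma_R(\infty)\ge\Gamma_R(k)$, a contradiction.

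To see that the bound is sharp, let $\bar x$ maximize the coordinate $x_1$ on $\overline{W_r}$, and let $0<\eps\ll\ell\ll1$. Place a cube in $\{x_1>\bar x_1+\ell\}$, with one face centred at $\bar x+\ell e_1$. Join it to $W_r$ by the cylinder of radius $\eps$ and axis $[\bar x-\ell e_1,\bar x+2\ell e_1]$. Choose the side of the cube so that the resulting Lipschitz domain has measure $|W_R|$, and take $D=W_r$. Extend the function that gives $\Gamma_r(k)$ on $W_r$ by its constant boundary value, and multiply it by a cut-off in $x_1$ that decreases from $1$ to $0$ on $[\bar x_1,\bar x_1+\ell]$. The numerator and the denominator of the quotient change by $O(\eps^{N-1}\ell^{1-p}+\eps^{N-2}\ell)$. Letting $\eps\to0$ and then $\ell\to0$ proves (2).

\textit{Fifth step: loss of symmetry.}
Let $\Omega=W_R$, $k<\infty$, $\lambda=\Gamma_R(k)$ and $z=z_\lambda$. The field $X=z(\gamma)x/\gamma$ satisfies $\operatorname{div}X=\lambda\widetilde m(\gamma)+(p-1)z(\gamma)^{p'}$ in $W_R$, and $X\cdot n=K$ on $\partial W_R$. For $u\ge0$, the divergence theorem, \eqref{eq:gauge} and Young's inequality give
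\[
\lambda\int_{W_R}\widetilde m(\gamma)u^p\le\int_{\partial W_R}Ku^p+\int_{W_R}\big(pu^{p-1}zH(\nabla u)-(p-1)z^{p'}u^p\big)\le\E(u).
\]
Thus the concentric weight has eigenvalue $\lambda$, and we look for a better one.

Extend $\Phi$ slightly beyond $R$: by a constant if $k=0$, and as a solution of its equation if $k>0$. In the latter case $\Phi$ is smooth near $R$. Fix $h\ne0$. For small $\eps>0$ let $u_\eps(x)=\Phi(\gamma(x+\eps h))$ and $m_\eps(x)=\widetilde m(\gamma(x+\eps h))$, so that $m_\eps\in\M$. Put
\[
J(\eps)=\E(u_\eps)-\lambda\int_{W_R}m_\eps u_\eps^p.
\]
Then $J(0)=0$, and it suffices to find $\eps$ with $J(\eps)<0$. Write
\[
V=\Phi^p,\qquad e=|\Phi'|^p-\lambda\widetilde mV,\qquad I_f(\eps)=\int_{W_R+\eps h}f(\gamma(x))\,dx.
\]
If $k=0$, then $J=I_e$. We have $e>e(R)$ on $(r,R)$ and $e=e(R)$ beyond $R$, so $J(\eps)<J(0)$.

If $k>0$, we use $H(-n)=x\cdot n/R$ on $\partial W_R$ and the divergence theorem to get
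\[
J(\eps)=I_e(\eps)+\frac kR\big(I_{NV+\rho V'}(\eps)-\eps I_V'(\eps)\big).
\]
If $f$ is bounded and is $C^1$ near $R$, then
\[
I_f'(\eps)=\int_{\partial W_R}f(\gamma(x+\eps h))\,h\cdot n=\eps\,c_hf'(R)+o(\eps),\qquad c_h=\int_{\partial W_R}|\nabla\gamma|(h\cdot n)^2>0.
\]
Consequently
\[
J(\eps)=\frac{c_h\eps^2}2\Big(e'+kV''+\frac{(N-1)k}RV'\Big)(R)+o(\eps^2).
\]
Near $R$ we have $e=(z^{p'}+\beta\lambda)V$ and $V'=-pz^{1/(p-1)}V$, and $z(R)=k$. The terms containing $z'(R)$ cancel, and the bracket equals
\[
p\,k^{\frac1{p-1}}V(R)\Big((p-1)k^{p'}-\beta\lambda-\frac{N-1}Rk\Big).
\]
This is negative under \eqref{eq:unstable}, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pm}]
One implication is \cite[Theorem 1.3]{PPS}. For the other, assume $0\in\Omega$ and let $H(\xi)=\sup_{x\in\Omega}(-x\cdot\xi)$. This function is admissible by the assumptions on $\partial\Omega$ \cite[Section 2.5]{Sch}. Its Wulff shape is $\Omega$, while that of $H(-\,\cdot\,)$ is $-\Omega$. By Theorem \ref{thm:FK}(1) with $R=1$, we have $\Lambda^+=\Gamma_R(\infty)\le\Lambda^-$, with equality only if $\Omega$ is a translate of $-\Omega$.
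\end{proof}

\subsection{Contact with the boundary}

For the Laplacian, every optimal weight is associated with a set $D=\{\vfi>t\}$, $t>0$, of measure $\delta|\Omega|$; see \cite[Section 2]{LLNP}.

\begin{proof}[Proof of Theorem \ref{thm:contact}]
Put $\omega=\beta\Lambda^+$ and $c=(1+\beta)\Lambda^+$, write $\|\cdot\|$ for the $L^2$ norm, and let
\[
Q(\psi)=\int_\Omega(|\nabla\psi|^2+\omega\psi^2)+k\int_{\partial\Omega}\psi^2,\qquad Q_0(\psi)=\int_{\R^N}(|\nabla\psi|^2+\omega\psi^2).
\]
Since $k<\kappa(\omega)$, we have $Q(\psi)\le Q_0(\psi)$ for $\psi\in H^1(\R^N)$, with strict inequality unless $\psi=0$ outside $\Omega$. For $g\in L^2(\Omega)$, extended by zero, consider the dual quadratic forms
\[
S(g)=\sup_{\psi\in H^1(\Omega)}\Big(2\int g\psi-Q(\psi)\Big),\qquad S_0(g)=\sup_{\psi\in H^1(\R^N)}\Big(2\int g\psi-Q_0(\psi)\Big)=\int\frac{|\hat g|^2}{|\xi|^2+\omega}\,d\xi.
\]
Let $f=\vfi\ind D$. The supremum in $S_0(f)$ is attained at $(-\Delta+\omega)^{-1}f$, which is positive on all of $\R^N$. Therefore
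\begin{equation}\label{eq:strict}
S_0(f)<S(f).
\end{equation}

\textit{First step: optimality in dual form.}
By the definition of $\Lambda^+$, we have $Q(\psi)\ge c\int_E\psi^2$ whenever $|E|\le|D|$. Hence $cS(g)\le\|g\|^2$ if $|\{g\ne0\}|\le|D|$. The equation for $\vfi$ says that $S(f)$ is attained at $\vfi/c$. So
\[
cS(f)=\|f\|^2,\qquad cS(g)=cS(f)+2\int_\Omega\vfi(g-f)+cS(g-f).
\]
Combining these relations,
\begin{equation}\label{eq:dual}
cS(g-f)+\int_\Omega(2\vfi g-g^2)\le\|f\|^2\qquad\text{if }|\{g\neq0\}|\le|D|.
\end{equation}

\textit{Second step: translations.}
Suppose the conclusion is false. For $h\in\R^N$ let $N_h=(D+h)\setminus\Omega$. We claim that there is $\widetilde\vfi\in H^2(\R^N)$ such that, as $h\to0$,
\begin{equation}\label{eq:Nh}
\widetilde\vfi=\vfi\ \text{ on }D\cup\big((D+h)\cap\Omega\big),\qquad|N_h|=o(|h|),\qquad|\widetilde\vfi|\le t+C|h|\ \text{ on }N_h.
\end{equation}
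If $\overline D\subset\Omega$, then $N_h$ is empty and it is enough to multiply $\vfi$ by a cut-off. Otherwise $\partial\Omega\in C^{1,1}$ and $\Haus(\overline D\cap\partial\Omega)=0$. In this case $\vfi\in W^{2,q}(\Omega)$ for all $q<\infty$ \cite[Section 2.4]{Gri}, so $\vfi$ has a Lipschitz extension $\widetilde\vfi\in H^2(\R^N)$. The set $\{\vfi>t\}\cap\partial\Omega$ is relatively open and contained in $\overline D$, hence empty. This gives the bound on $N_h$. For a.e.\ $x\in\partial\Omega$, a short normal segment issuing from $x$ misses $D$. By dominated convergence in normal coordinates,
\[
|N_h|\le\big|D\cap\{\operatorname{dist}(\cdot,\partial\Omega)\le|h|\}\big|=o(|h|),
\]
and \eqref{eq:Nh} is proved.

Let $f_h=f(\cdot-h)$. Since $|D\setminus(D+h)|=|(D+h)\setminus D|\ge|N_h|$, we can choose $A_h\subset D\setminus(D+h)$ with $|A_h|=|N_h|$. The function $g_h=f_h\ind\Omega+\vfi\ind{A_h}$ is admissible in \eqref{eq:dual}. Using $2\widetilde\vfi f_h-f_h^2\le\widetilde\vfi^{\,2}$ on $N_h$ and $\vfi>t$ on $A_h$, we find
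\[
\int_\Omega(2\vfi g_h-g_h^2)\ge2\int_{\R^N}\widetilde\vfi f_h-\|f\|^2-\big((t+C|h|)^2-t^2\big)|N_h|.
\]
Thus \eqref{eq:dual} and \eqref{eq:Nh} yield
\begin{equation}\label{eq:second}
cS(g_h-f)+2\int_{\R^N}f\,\big(\widetilde\vfi(\cdot+h)-\widetilde\vfi\big)\le o(|h|^2).
\end{equation}

\textit{Third step: summing over the directions.}
Take $h=\pm\eps e_i$. As $f$ is bounded and $|N_h|=|A_h|=o(\eps)$, we have $\eps^{-1}\int_\Omega(g_h-f)\psi\to\pm\int f\partial_i\psi$ for every $\psi\in C_c^\infty(\R^N)$. Since $Q\le Q_0$,
\[
\liminf_{\eps\to0}\frac{S(g_h-f)}{\eps^2}\ge\sup_{\psi\in C_c^\infty(\R^N)}\Big(\pm2\int f\partial_i\psi-Q_0(\psi)\Big)=\int\frac{\xi_i^2\,|\hat f|^2}{|\xi|^2+\omega}\,d\xi.
\]
The sum over $i$ of the last integrals is $\|f\|^2-\omega S_0(f)$. We add the $2N$ inequalities \eqref{eq:second}, divide by $2\eps^2$ and let $\eps\to0$. Because $\widetilde\vfi\in H^2(\R^N)$ and $-\Delta\vfi=\Lambda^+\vfi$ in $D$, we obtain
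\[
c\big(\|f\|^2-\omega S_0(f)\big)\le-\int f\Delta\widetilde\vfi=\Lambda^+\|f\|^2.
\]
Since $c-\Lambda^+=\omega$, this means $cS_0(f)\ge\|f\|^2=cS(f)$, contradicting \eqref{eq:strict}.

\textit{Fourth step: the condition on $k$.}
It is clear for $k=0$. If $m_0>0$, then $\kappa(\beta\Lambda^+)$ is bounded below by its value at $k=0$, which is positive. Finally, let $\Omega$ be convex. For smooth, compactly supported $\psi$ and a.e.\ $x\in\partial\Omega$,
\[
\sqrt\omega\,\psi(x)^2\le\int_0^\infty(|\nabla\psi|^2+\omega\psi^2)(x+sn(x))\,ds.
\]
The projection of $\{\operatorname{dist}(\cdot,\Omega)=s\}$ onto $\partial\Omega$ is $1$-Lipschitz. Integrating in $x$ and using the coarea formula, we get $\kappa(\omega)\ge\sqrt\omega$.
\end{proof}

\section{Anisotropic level set inequalities}\label{sec:level}

Let $u\in W^{1,p}(\Omega)$, $u\ge0$. We write $U_t=\{u>t\}$ and $\mu(t)=|U_t|$, and we denote by $u^*$ the decreasing rearrangement of $u$ on $(0,L)$. The zero extension of $u$ belongs to $BV(\R^N)$. By the coarea formula and the trace theorem \cite[Chapter 3]{AFP}, $U_t$ has finite perimeter for a.e.\ $t>0$ and, for every Borel function $f\ge0$,
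\begin{equation}\label{eq:coarea}
\int_\Omega f(u)H(\nabla u)=\int_0^\infty f(t)P(U_t)\,dt,\qquad\int_{\partial\Omega}Ku^p=\int_0^\infty pt^{p-1}B(U_t)\,dt.
\end{equation}
Moreover, for $m\in\M$ and measurable $E\subset\Omega$,
\begin{equation}\label{eq:bath}
\int_Em\le\min\big\{|E|,\ -m_0L+\beta(L-|E|)\big\}=\int_0^{|E|}m^*.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:calib}]
\textit{First step: the inequality.}
Let $m\in\M$ and let $u$ be as above. Let $\Pi$ be the countable set consisting of $0$ and of the values $t$ with $|\{u=t\}|>0$. Put $\eta=y(\mu(u))$ where $u\notin\Pi$, and $\eta=0$ elsewhere. Since $u$ and $u^*$ are equimeasurable, and $\mu(u^*(v))=v$ whenever $u^*(v)\notin\Pi$, we have
\begin{equation}\label{eq:equi}
\int_\Omega u^p\eta^{p'}=\int_{\{u^*\notin\Pi\}}(u^*)^py^{p'}.
\end{equation}
Define
\begin{align*}
T_1&=\int_\Omega\Big(H^p(\nabla u)-p\,u^{p-1}\eta\,H(\nabla u)+(p-1)u^p\eta^{p'}\Big),\\
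T_2&=\int_0^\infty pt^{p-1}\Big(y(\mu(t))P(U_t)+B(U_t)-w(\mu(t))\Big)dt,\\
T_3&=(p-1)\int_{\{u^*\in\Pi\}}(u^*)^py^{p'},\\
T_4&=\lambda\int_0^\infty pt^{p-1}\Big(\int_0^{\mu(t)}m^*-\int_{U_t}m\Big)dt.
\end{align*}
All four integrands are nonnegative: this follows from Young's inequality for $T_1$, from \eqref{eq:calib} for $T_2$, and from \eqref{eq:bath} for $T_4$. We claim that
\begin{equation}\label{eq:rem}
\E(u)-\lambda\int_\Omega mu^p\ge T_1+T_2+T_3+T_4.
\end{equation}
If $k<\infty$, then $y$ is bounded and \eqref{eq:rem} is an identity. It follows from \eqref{eq:coarea}, \eqref{eq:equi} and the layer cake formula, which gives
\[
\int_0^\infty pt^{p-1}w(\mu(t))\,dt=\int_0^L(u^*)^p\big(\lambda m^*+(p-1)y^{p'}\big).
\]
If $k=\infty$, then $\mu(\eps)<L$ for every $\eps>0$, because $u$ has zero trace. The identity therefore holds for $(u-\eps)^+$, for which only the values of $y$ on $[0,\mu(\eps)]$ matter. Letting $\eps\to0$, we get \eqref{eq:rem} by Fatou's lemma. In both cases $\Lambda^+\ge\lambda$.

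\textit{Second step: conclusions (i) and (ii).}
Let $\Lambda^+=\lambda$ and $u=\vfi$. Then all the $T_j$ vanish, and $T_2=0$ is (i). Assume $y>0$ in $(0,L)$. Since $\vfi>0$, $T_3=0$ implies that all level sets of $\vfi$ are null, so $\mu$ is continuous. As $\vfi$ is continuous and $\Omega$ is connected, $\mu$ is strictly decreasing on $(\inf\vfi,\sup\vfi)$. From $T_4=0$ and continuity, $\int_{U_t}m=\int_0^{\mu(t)}m^*$ for all $t$ in this interval. Choosing $\mu(t)=\delta L$ gives $m=1$ in $D$. Letting $\mu(t)\to L$ gives $\int_\Omega m=-m_0L$, so $m=-\beta$ outside $D$.

\textit{Third step: conclusion (iii).}
From $T_1=0$ we obtain $H(\nabla\vfi)=g(\vfi)$ a.e., where $g(t)=t\,y(\mu(t))^{1/(p-1)}$ is continuous and positive on $(\inf\vfi,\sup\vfi)$. By \eqref{eq:coarea},
\[
\mu(t)-\mu(t')=\int_t^{t'}\frac{P(U_s)}{g(s)}\,ds\qquad(t<t').
\]
Define $\rho(t)$ by $|W_{\rho(t)}|=\mu(t)$. In the range $0<\mu<v_0$, the hypothesis gives $P(U_s)=N|W|\rho(s)^{N-1}$ for a.e.\ $s$. Hence $\rho$ is $C^1$ in this range, with $\rho'=-1/g$.

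Take two levels $t<t'$ at which the hypothesis holds, so that, up to null sets, $U_t=C:=x+W_{\rho(t)}$ and $U_{t'}=C':=x'+W_{\rho(t')}$. Since $\Omega$ is the interior of its closure, $C'\subset C\subset\Omega$. By continuity, $\vfi\ge t$ in $C$, $\vfi\ge t'$ in $C'$, and $\vfi=t$ on $\partial C\cap\Omega$. The last set is dense in $\partial C$, because $P_\partial(U_t)=0$.

The function $f=\rho(\min\{\vfi,t'\})$ satisfies $H(-\nabla f)\le1$ a.e.\ in the convex set $C$. By \eqref{eq:gauge}, $f(\zeta)-f(\zeta')\le\gamma(\zeta-\zeta')$ for $\zeta,\zeta'\in C$. It follows that
\[
\gamma(\zeta-\zeta')\ge\rho(t)-\rho(t')\qquad\text{for all }\zeta\in\partial C,\ \zeta'\in C'.
\]
Thus $C'+W_{\rho(t)-\rho(t')}\subset C$, that is, $x'+W_{\rho(t)}\subset x+W_{\rho(t)}$. This forces $x=x'$. So almost all the sets $U_t$ in the given range have the same centre. The same is then true for all of them, since $U_t=\bigcup_{t'>t}U_{t'}$.
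\end{proof}

\end{document}
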